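\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Xc}{\mathbb{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\dom}{\mathsf{dom}}

\begin{document}

\title{Higher central extensions via the Shifting Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Everaert proved that a strongly Birkhoff Galois structure whose extensions are monadic and satisfy the relative Mal'tsev axiom generates an infinite tower of Galois structures of the same kind. Their coverings are the higher central extensions. We give a short, self-contained proof of this theorem in its full generality. The centralisation of an extension is obtained by dividing out an explicit relation, and the theorem is reduced to two elementary lemmas about that relation.
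\end{abstract}

\maketitle

\section{Introduction}

Let $\Cc$ be a category, $\Xc$ a full replete reflective subcategory, and $\E$ a class of morphisms of $\Cc$, called \emph{extensions}. We regard the reflector as an endofunctor $I$ of $\Cc$, with unit $\eta$. These data form a \emph{Galois structure} $\Gamma=(\Cc,\Xc,I,\eta,\E)$ \cite{J90,JK97} when
\begin{itemize}
\item[(E1)] isomorphisms are extensions;
\item[(E2)] an extension can be pulled back along any morphism, and the result is again an extension;
\item[(E3)] composites of extensions are extensions;
\item[(G)] $I$ sends extensions to extensions.
\end{itemize}
Extensions span a full subcategory $\Ext(\Cc)$ of the arrow category, and those with codomain $B$ span a full subcategory $(\Cc\downarrow B)$ of the slice over $B$. We draw a morphism $\alpha=(u,v)\colon f\to g$ of $\Ext(\Cc)$ as on the left below.
\begin{equation}\label{squares}
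\vcenter{\xymatrix{A\ar[r]^-u\ar[d]_f & C\ar[d]^g\\ B\ar[r]_-v & D}}
\qquad\qquad
\vcenter{\xymatrix{A\ar[r]^-{\eta_A}\ar[d]_f & IA\ar[d]^{If}\\ B\ar[r]_-{\eta_B} & IB}}
\end{equation}
It is a \emph{double extension} if its four sides and its \emph{comparison} $\langle f,u\rangle\colon A\to B\times_DC$ are extensions. This condition is symmetric in the two directions of the square. The class of double extensions is denoted by $\E^1$.

An extension $p\colon E\to B$ is \emph{monadic} if the functor $p^*\colon(\Cc\downarrow B)\to(\Cc\downarrow E)$ is monadic. An extension $f$ is a \emph{trivial covering} if the right hand square in \eqref{squares} is a pullback, and a \emph{covering} if $p^*f$ is a trivial covering for some monadic extension $p$. It is \emph{normal} if one can take $p=f$. Coverings span a full subcategory $\Cov_\Gamma(\Cc)$ of $\Ext(\Cc)$.

For the abelianisation of groups, with the surjections as extensions, the coverings are the central extensions. They are reflective in $\Ext(\Cc)$, so that one obtains a second Galois structure, whose coverings are Janelidze's double central extensions \cite{J91}. Janelidze showed that for groups this step can be repeated indefinitely, and Everaert, Gran and Van der Linden \cite{EGV} did so for Birkhoff subcategories of semi-abelian categories. Everaert \cite{Ev} then proved that the following conditions suffice, because they reproduce themselves at each step:
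\begin{itemize}
\item[(E4)] if a composite $gf$ is an extension, then so is $g$;
\item[(E5)] split epimorphisms in $\Ext(\Cc)$ are double extensions;
\item[(M)] all extensions are monadic;
\item[(B)] for each extension $f$, the right hand square in \eqref{squares} is a double extension.
\end{itemize}
They hold, for example, for a Birkhoff subcategory of an exact Mal'tsev category and the class of regular epimorphisms; see \cite{CKP,Ev}.

The purpose of this note is to give a simpler proof of Everaert's result, which is Theorem~\ref{main} below. The proof in \cite{Ev} is, as far as we know, the only one in this generality. It shows that $\Gamma$ is admissible and, using triple extensions, that $I$ preserves pullbacks of split epimorphisms along extensions. It deduces that split epic coverings are trivial, and then that coverings are normal. The reflector is assembled from results of Janelidze--Kelly \cite{JK97} and Im--Kelly \cite{IK}. Finally, (B) is lifted by applying the whole construction to an auxiliary Galois structure on $\Ext(\Cc)$.

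We need none of these intermediate results. For an extension $f\colon A\to B$ we consider the relation
\[
S_f=\{(a,b)\in A\times_BA\mid \eta(a,b)=\eta(a,a)\}
\]
on $A$, and we prove two lemmas. The first says that $S$ sends double extensions to extensions; it is one application of pullback-stability. The second says that the condition $\eta(a,b)=\eta(a,c)$ does not depend on $a$; it is one application of (E5). The second lemma allows us to divide out $S_f$. The first then shows at once that coverings are normal, that the quotient is a covering, and that (B) is inherited. The inheritance of the other axioms is also proved in full, so no result from the literature is assumed.

Several of the ingredients have a history. The idea of constructing the reflection by descent from a trivial covering comes from \cite{JK97,Ev}. The relation $S_f$ is a non-pointed form of the subobject divided out in \cite{EGV}, and it imitates the description of the commutator by means of the congruence $\Delta_{\alpha,\beta}$ in universal algebra \cite{Gumm,FM}. The second lemma is an instance, in the present relative setting, of Gumm's Shifting Lemma \cite{Gumm}. Gran and Rodelo \cite{GR} have used pullback properties related to that lemma to reprove that central extensions in exact Goursat categories are normal \cite{JK94}. The statements of Section~\ref{double} are known \cite{Bourn,EJV,Ev}. Renaud and Van der Linden \cite{RV} study towers over exact categories which need not be Mal'tsev, and there the strong Birkhoff condition is checked in examples by means of a centralisation relation. For the role of the tower in homology we refer to \cite{EGV,AV}.

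\section{Double extensions}\label{double}

\emph{In this section $\Cc$ is a category with a class $\E$ satisfying \textup{(E1)--(E5)} and \textup{(M)}.}
\medskip

No limits are assumed other than those given by (E2). We use generalised elements: $x\in X$ means a morphism with codomain $X$, and the elements occurring in one formula have a common domain. They serve only to describe limits and morphisms between limits. By (E1) and (E4), split epimorphisms are extensions. By (E2)--(E4), a morphism is an extension as soon as its pullback along some extension is one.

Let us spell out (M). For an extension $p\colon E\to B$, composition with $p$ is left adjoint to $p^*$. An algebra for the resulting monad, or \emph{$p$-action}, is an extension $g\colon C\to E$ with a morphism $E\times_BC\to C$, $(x,z)\mapsto x\cdot z$, such that
\[
g(x\cdot z)=x,\qquad g(z)\cdot z=z,\qquad x\cdot(y\cdot z)=x\cdot z.
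\]
Condition (M) says that sending $A\to B$ to $E\times_BA\to E$, with $x\cdot(y,a)=(x,a)$, is an equivalence from $(\Cc\downarrow B)$ to the category of $p$-actions. Extensions are not assumed to be epimorphisms, but the following substitute is enough.

\begin{lemma}\label{descent}
Let $p\colon E\to B$ and $g\colon C\to D$ be extensions.
\begin{enumerate}
\item[(a)] If $(u,v)\colon p\to g$ is a morphism in $\Ext(\Cc)$ and $u$ coequalises the kernel pair of $p$, then there is a unique $w\colon B\to C$ with $wp=u$ and $gw=v$.
\item[(b)] If $w,w'\colon B\to C$ satisfy $wp=w'p$ and $gw=gw'$, then $w=w'$.
\item[(c)] If $p$ is a monomorphism, then it is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), pull $g$ back along $v$ to reduce to the case $v=1_B$. The hypothesis on $u$ then says that $\langle 1,u\rangle\colon E\to E\times_BC$ is a morphism of $p$-actions. By (M) it comes from a unique morphism $w\colon 1_B\to g$ in $(\Cc\downarrow B)$. Part (b) is the uniqueness in (a), and (c) is (a) applied to the identity morphism of $p$.
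\end{proof}

For an extension $f\colon A\to B$ we write $R_f=A\times_BA$, with projections $\pi_1,\pi_2$ and diagonal $\delta$. Together with the domain, this gives two functors
\[
\dom,\,R\colon\Ext(\Cc)\to\Cc.
\]
The next criterion goes back to Bourn \cite{Bourn}; see also \cite[Section~3]{EJV}.

\begin{lemma}\label{criterion}
A morphism $\alpha$ of $\Ext(\Cc)$ is a double extension if and only if $\dom\,\alpha$ and $R\alpha$ are extensions.
\end{lemma}
\begin{proof}
Let $\alpha=(u,v)$ be as in \eqref{squares}. We may suppose that $u$ is an extension, and then so is $v$, since $vf=gu$. The morphism
\[
k\colon R_f\to A\times_DC,\qquad (a,b)\mapsto(a,ub),
\]
is the pullback of $\langle f,u\rangle$ along the extension $f\times1\colon A\times_DC\to B\times_DC$. So $\alpha$ is a double extension if and only if $k$ is an extension. If $k$ is an extension, then so is $R\alpha=(u\times1)k$. Conversely, if $R\alpha$ is an extension, then $(\pi_1,\pi_1)\colon R\alpha\to u$ is a morphism of $\Ext(\Cc)$ split by $(\delta,\delta)$. Its comparison is $k$, which is therefore an extension by (E5).
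\end{proof}

\begin{proposition}\label{lift}
The class $\E^1$ in $\Ext(\Cc)$ satisfies \textup{(E1)--(E5)} and \textup{(M)}. Pullbacks of double extensions are computed pointwise.
\end{proposition}
\begin{proof}
Conditions (E1), (E3) and (E4) are immediate from Lemma~\ref{criterion}.

(E2). Let $(u,v)\colon f\to g$ be a double extension, and consider any morphism to $g$ from an extension $g'\colon C'\to D'$. The pointwise pullback $f'\colon A\times_CC'\to B\times_DD'$ factors as
\[
A\times_CC'\longrightarrow B\times_DC'\longrightarrow B\times_DD'.
\]
The first arrow is a pullback of $\langle f,u\rangle$ and the second is a pullback of $g'$, so $f'$ is an extension. The projection $f'\to g'$ is a double extension, since its components are pullbacks of $u$ and $v$ and its comparison is the first arrow above.

(E5). Consider a split epimorphism between two double extensions, viewed as a square in $\Ext(\Cc)$. Its sides lie in $\E^1$, two by assumption and two because they are split epimorphisms. Let $\gamma$ be its comparison. Each of the functors $\dom$ and $R$ sends the square to a split epimorphism of extensions, by Lemma~\ref{criterion}. As both functors preserve pointwise pullbacks, they send $\gamma$ to the comparison of the image square, which is an extension by (E5). Hence $\gamma\in\E^1$ by Lemma~\ref{criterion}.

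(M). Here we write each object $X$ of $\Ext(\Cc)$ as $d\colon X_1\to X_0$. Let $p=(p_1,p_0)\colon E\to B$ be a double extension. A $p$-action is a double extension $C\to E$ with a $p_i$-action on $C_i$ for $i=0,1$, such that $d(x\cdot z)=dx\cdot dz$.

We descend it in two steps. By (M) for $p_0$, we may take $C_0=E_0\times_{B_0}A_0$ for an extension $A_0\to B_0$. The comparison of $C\to E$ is then an extension $k\colon C_1\to E_1\times_{B_0}A_0$. The equation $d(x\cdot z)=dx\cdot dz$ says that $k(x\cdot z)$ and $k(z)$ have the same component in $A_0$. In other words, the $p_1$-action on $C_1$ makes $k$ an action for the extension
\[
p_1\times1\colon E_1\times_{B_0}A_0\to B_1\times_{B_0}A_0.
\]
By (M) again, this action comes from an extension $A_1\to B_1\times_{B_0}A_0$. That extension is the comparison of a double extension $A\to B$, which induces the given $p$-action.

It remains to check full faithfulness. Given double extensions $A\to B$ and $A'\to B$, a morphism of $p$-actions $E\times_BA\to E\times_BA'$ comes from unique morphisms $h_i\colon A_i\to A'_i$ over $B_i$. The composites $dh_1$ and $h_0d$ are equal when followed by the extension $A'_0\to B_0$, and also when preceded by the extension $E_1\times_{B_1}A_1\to A_1$. So they are equal by Lemma~\ref{descent}(b), and $(h_1,h_0)$ is a morphism $A\to A'$ over $B$.
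\end{proof}

\section{Centralisation of extensions}

\emph{From now on $\Gamma=(\Cc,\Xc,I,\eta,\E)$ is a Galois structure satisfying \textup{(E4)}, \textup{(E5)}, \textup{(M)} and \textup{(B)}.}
\medskip

By (B), every component of $\eta$ is an extension. We omit the subscripts of these components.

\begin{definition}
For an extension $f\colon A\to B$, let $S_f$ be the pullback
\[
\xymatrix{S_f\ar[r]\ar[d] & R_f\ar[d]^{\eta}\\ IA\ar[r]_-{I\delta} & IR_f.}
\]
This defines a functor $S\colon\Ext(\Cc)\to\Cc$.
\end{definition}

Since $I\delta$ is a section of $I\pi_1$, the object $S_f$ is a subobject of $R_f$. A pair $(a,b)\in R_f$ belongs to it exactly when $\eta(a,b)$ is fixed by $I\delta\circ I\pi_1$, that is, when $\eta(a,b)=\eta(a,a)$. Thus $S_f$ is a reflexive relation on $A$. We call it \emph{discrete} if its two projections to $A$ are equal.

\begin{example}
For the abelianisation of groups, $(a,b)\in S_f$ means that $(1,a^{-1}b)$ lies in $[R_f,R_f]$. This amounts to $a^{-1}b\in[\ker f,A]$.
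\end{example}

Here are the two lemmas announced in the introduction.

\begin{lemma}\label{Sext}
If $\alpha$ is a double extension, then $S\alpha$ is an extension.
\end{lemma}
\begin{proof}
Let $\alpha=(u,v)$. By Lemma~\ref{criterion}, $R\alpha$ is an extension, so $(\eta,\eta)\colon R\alpha\to IR\alpha$ is a double extension by (B). Its pointwise pullback along the morphism $(I\delta,I\delta)\colon Iu\to IR\alpha$ of $\Ext(\Cc)$ is $S\alpha$. By Proposition~\ref{lift}, this is an object of $\Ext(\Cc)$.
\end{proof}

\begin{lemma}[Shifting]\label{shift}
Let $f\colon A\to B$ be an extension, and let $a,a',b,c\in A$ have the same image under $f$. If $\eta(a,b)=\eta(a,c)$ in $IR_f$, then $\eta(a',b)=\eta(a',c)$.
\end{lemma}
\begin{proof}
For any extension $t\colon X\to Y$, the morphism $\langle t,\eta\rangle\colon X\to Y\times_{IY}IX$ is an extension by (B). Let $K_t$ be its kernel pair, which consists of the pairs $(x,y)$ with $tx=ty$ and $\eta x=\eta y$. The first projection $K_t\to X$ is an extension, and it is natural in $t$.

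Put $T=A\times_BA\times_BA$, and let $t\colon T\to R_f$ be the extension $(a',a,b)\mapsto(a',a)$. Deleting the coordinate $a'$ defines a morphism $t\to\pi_1$ in $\Ext(\Cc)$, which is split by setting $a'=a$. We thus get a split epimorphism of extensions
\[
\xymatrix{K_t\ar@<.5ex>[r]\ar[d] & K_{\pi_1}\ar@<.5ex>[l]\ar[d]\\ T\ar@<.5ex>[r] & R_f.\ar@<.5ex>[l]}
\]
Its comparison $K_t\to T\times_{R_f}K_{\pi_1}$ is the inclusion
\[
\{(a',a,b,c)\mid\eta(a',a,b)=\eta(a',a,c)\}\longrightarrow\{(a',a,b,c)\mid\eta(a,b)=\eta(a,c)\}
\]
between subobjects of $T\times_BA$. It is an extension by (E5), hence an isomorphism by Lemma~\ref{descent}(c). So $\eta(a,b)=\eta(a,c)$ implies $\eta(a',a,b)=\eta(a',a,c)$. The result follows by naturality of $\eta$ at the projection $(a',a,b)\mapsto(a',b)$.
\end{proof}

Lemma~\ref{shift} is just what is needed to divide out $S_f$.

\begin{proposition}\label{quotient}
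Every extension $f\colon A\to B$ is a composite of extensions
\[
\xymatrix{A\ar[r]^-{e_f} & \bar A\ar[r]^-{\bar f} & B}
\]
such that the kernel pair of $e_f$ is $S_f$. If $e_f$ is an isomorphism, then $f$ is normal.
\end{proposition}
\begin{proof}
Put $Q=A\times_{IA}IR_f$, the pullback of $I\pi_1$ along $\eta$. Its projection $Q\to A$ is an extension, and so is $q=\langle\pi_1,\eta\rangle\colon R_f\to Q$, by (B). By Lemma~\ref{shift}, the morphism
\[
A\times_BR_f\to Q,\qquad (a',(a,b))\mapsto q(a',b),
\]
coequalises the kernel pair of the extension $1\times q\colon A\times_BR_f\to A\times_BQ$. Lemma~\ref{descent}(a), applied to $1\times q$ and $Q\to A$, therefore gives a morphism $A\times_BQ\to Q$ over $A$ such that
\[
a'\cdot q(a,b)=q(a',b).
\]
This is an $f$-action: the unit and associativity laws hold after composition with the extensions $q$ and $1\times1\times q$, hence they hold by Lemma~\ref{descent}(b). The same formula shows that $q$ is a morphism of $f$-actions from $f^*f$ to $Q$.

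By (M) there are an extension $\bar f\colon\bar A\to B$ and a morphism $e_f\colon A\to\bar A$ over $B$ such that, up to isomorphism,
\[
Q=A\times_B\bar A\qquad\text{and}\qquad q(a,b)=(a,e_fb).
\]
Thus $q$ is the pullback of $e_f$ along the extension $Q\to\bar A$, so $e_f$ is an extension. For $(a,b)\in R_f$ we have
\[
e_fa=e_fb\iff q(a,a)=q(a,b)\iff(a,b)\in S_f,
\]
which identifies the kernel pair of $e_f$. If $e_f$ is an isomorphism then so is $q$, and this means that $\pi_1=f^*f$ is a trivial covering.
\end{proof}

Note that a morphism of the form $(k,1_B)$ in $\Ext(\Cc)$ has comparison $k$, so it is a double extension whenever $k$ is an extension. In particular $(e_f,1_B)\colon f\to\bar f$ is a double extension.

\begin{proposition}\label{coverings}
For an extension $f$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is a covering;
\item[(ii)] $S_f$ is discrete;
\item[(iii)] $f$ is normal.
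\end{enumerate}
Moreover, $\Cov_\Gamma(\Cc)$ is a full replete reflective subcategory of $\Ext(\Cc)$, the unit at $f\colon A\to B$ being $(e_f,1_B)\colon f\to\bar f$.
\end{proposition}
\begin{proof}
We first observe the following.
\begin{itemize}
\item[$(*)$] If $\alpha=(u,v)\colon h\to g$ is a double extension and $u$ coequalises the projections of $S_h$, then $S_g$ is discrete.
\end{itemize}
Indeed, the projections of $S_g$ are equal when followed by $g$, and also when preceded by $S\alpha$, which is an extension by Lemma~\ref{Sext}. So Lemma~\ref{descent}(b) applies.

(i)$\Rightarrow$(ii). Let $h=p^*f$ be a trivial covering, with $p$ an extension. If $(a,b)\in S_h$, then $ha=hb$, and applying $I\pi_2$ to $\eta(a,b)=\eta(a,a)$ gives $\eta b=\eta a$. Since $h$ is a trivial covering, $a=b$. So $S_h$ is discrete. Now apply $(*)$ to the pullback square $h\to f$, which is a double extension.

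(ii)$\Rightarrow$(iii). The extension $e_f$ is a monomorphism, hence an isomorphism by Lemma~\ref{descent}(c). Thus $f$ is normal by Proposition~\ref{quotient}.

(iii)$\Rightarrow$(i) holds by definition.

Repleteness is clear from (ii). For any extension $f$, observation $(*)$ applied to $(e_f,1_B)$ shows that $\bar f$ is a covering. Let $(u,v)\colon f\to g$ be any morphism to a covering. As $S$ is a functor and $S_g$ is discrete, $u$ coequalises $S_f$, which is the kernel pair of $e_f$. By Lemma~\ref{descent}(a), applied to $(u,v\bar f)\colon e_f\to g$, there is a unique $w$ with $we_f=u$ and $gw=v\bar f$. This says that $(u,v)$ factors uniquely through $(e_f,1_B)$.
\end{proof}

\section{The tower of Galois structures}

Write $I_1$ for the reflector of Proposition~\ref{coverings} and $\eta^1$ for its unit. We can now prove Everaert's theorem.

\begin{theorem}\label{main}
Let $\Gamma=(\Cc,\Xc,I,\eta,\E)$ be a Galois structure satisfying \textup{(E4)}, \textup{(E5)}, \textup{(M)} and \textup{(B)}. Then
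\[
\Gamma_1=(\Ext(\Cc),\Cov_\Gamma(\Cc),I_1,\eta^1,\E^1)
\]
is a Galois structure satisfying the same conditions.

Consequently there is a sequence of such Galois structures $\Gamma_n=(\Cc_n,\Xc_n,I_n,\eta^n,\E^n)$, $n\geq0$, with $\Gamma_0=\Gamma$ and
\[
\Cc_{n+1}=\Ext(\Cc_n),\qquad\Xc_{n+1}=\Cov_{\Gamma_n}(\Cc_n),\qquad\E^{n+1}=(\E^n)^1.
\]
For every $n$, all members of $\E^n$ are monadic extensions and all coverings of $\Gamma_n$ are normal.
\end{theorem}
\begin{proof}
In view of Propositions~\ref{lift} and~\ref{coverings}, only (G) and (B) remain to be checked for $\Gamma_1$. Let $\alpha=(u,v)\colon f\to g$ be a double extension, and write $I_1\alpha=(\bar u,v)$. Consider the naturality square in $\Ext(\Cc)$ and its image under $\dom$:
\[
\vcenter{\xymatrix{f\ar[r]^-{\eta^1_f}\ar[d]_\alpha & \bar f\ar[d]^{I_1\alpha}\\ g\ar[r]_-{\eta^1_g} & \bar g}}
\qquad\qquad
\vcenter{\xymatrix{A\ar[r]^-{e_f}\ar[d]_u & \bar A\ar[d]^{\bar u}\\ C\ar[r]_-{e_g} & \bar C.}}
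\]
The morphisms $\alpha$, $\eta^1_f$ and $\eta^1_g$ lie in $\E^1$. By (E3) and (E4) for $\E^1$ so does $I_1\alpha$, which proves (G).

The comparison of the left hand square is $(k,1_B)$, where $k$ is the comparison of the right hand square. The morphism induced by $(u,\bar u)$ between the kernel pairs of $e_f$ and $e_g$ is $S\alpha$, an extension by Lemma~\ref{Sext}. By Lemma~\ref{criterion} the right hand square is thus a double extension. Hence $k\in\E$ and $(k,1_B)\in\E^1$, which proves (B).

The sequence $\Gamma_n$ is obtained by induction. The last assertion is (M) together with Proposition~\ref{coverings}, both for $\Gamma_n$.
\end{proof}

\begin{remark}
The relation $S_f$ is discrete precisely when the naturality square of $\eta$ at $\delta\colon A\to R_f$ is a pullback. So the proof also yields a test for centrality which is the same in every dimension: a member $f$ of $\E^n$ is an $(n+1)$-fold central extension, that is, a covering of $\Gamma_n$, if and only if the naturality square of $\eta^n$ at the diagonal of its kernel pair is a pullback.
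\end{remark}

\end{document}
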